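\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}

\title[Realizable Classes in Grassmannians]{Realizable Classes of Small Dimension and Codimension in Grassmannians: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun and Ross determined the cohomology classes of the irreducible subvarieties of dimension or codimension 2 and 3 in a Grassmannian. We give a short proof of their classification, boundary cases included, which treats the four cases together and assumes only textbook results. The main point is that their construction of subvarieties can be run backwards. The same observation recovers their description of the realizable classes in $G(2,n)$ and their stabilization theorem over $\QQ$.
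\end{abstract}

\maketitle

\section{Introduction}

Write $G(k,n)$ for the variety of $k$-planes in $V=\CC^n$, and $[Y]$ for the cohomology class of a subvariety $Y$. This paper concerns a problem studied by Coskun and Ross \cite{CR}.

\begin{problem}
Which classes in $H^*(G(k,n),\ZZ)$ have the form $[Y]$ with $Y$ irreducible?
\end{problem}

In the language of \cite{HHMWW}, such classes are \emph{realizable over $\ZZ$}, and their positive rational multiples are \emph{realizable over $\QQ$}. For a partition $\lambda$ that fits in a $k\times(n-k)$ box, let $\sigma_\lambda$ be the Schubert class of codimension $|\lambda|$ and let $\sigma^\lambda$ be the dual Schubert class, of dimension $|\lambda|$. A coefficient indexed by a partition that does not fit is taken to be zero. Our goal is a simple proof of the following classification \cite[Theorems 5.1, 5.2, 6.1, 6.2, 7.1 and 7.2]{CR}.

\begin{theorem}[Coskun--Ross]\label{thm-main}
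Let $r\in\{2,3\}$, $2\le k\le n-2$ and $n\ge r+2$. A nonzero integral class
$$\nu=\sum_{|\lambda|=r}a_\lambda\sigma_\lambda\qquad\text{or}\qquad \nu=\sum_{|\lambda|=r}a_\lambda\sigma^\lambda$$
in $G(k,n)$ is realizable over $\ZZ$ if and only if the following conditions hold.
\begin{enumerate}
\item Every $a_\lambda$ is nonnegative.
\item If $r=3$, then $a_{2,1}^2\ge a_3\,a_{1,1,1}$.
\item If $a_\lambda$ is the only nonzero coefficient and $\lambda$ is the full row $(n-k)$ or the full column $(1^k)$, then $a_\lambda=1$.
\end{enumerate}
\end{theorem}

In particular, for $3\le k\le n-3$ and $a,b,c>0$, each of the classes $a\sigma_3+b\sigma_{2,1}+c\sigma_{1,1,1}$ and $a\sigma^3+b\sigma^{2,1}+c\sigma^{1,1,1}$ is realizable over $\ZZ$ exactly when $b^2\ge ac$. The hypothesis $n\ge r+2$ only removes curves and divisors in $G(2,4)$.

Coskun and Ross build subvarieties of $G(k,n)$ from subvarieties of a product $X$ of two smaller Grassmannians. Their construction induces a map $\Phi\colon H^*(X)\to H^*(G(k,n))$. We observe that $\Phi$ has a geometric left inverse, namely the adjoint of another map of the same kind. This gives the following.

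\begin{theorem}[Proposition \ref{prop-construction} and Theorem \ref{thm-converse}]\label{thm-transfer}
A class $\xi$ on $X$ is realizable over $\QQ$ if and only if $\Phi(\xi)$ is realizable over $\QQ$.
\end{theorem}

For the classes in Theorem \ref{thm-main}, we can take $X$ to be a product of two projective spaces, where $b^2\ge ac$ is the Hodge index inequality itself. The surfaces in $\PP^2\times\PP^2$ needed for sufficiency are built from a triangle and a trapezoid. The proof occupies \S\S\ref{sec-prelim}--\ref{sec-main}. In \S\ref{sec-misc}, we deduce from Theorem \ref{thm-transfer} the stabilization theorem of \cite{CR} and the next statement, whose first case is \cite[Theorem 9.1]{CR}.

\begin{theorem}\label{thm-logconcave}
Let $\nu$ be a nonzero class of the form $\sum_j a_j\sigma_{r-j,j}$ in $G(2,n)$, or of the form $\sum_j a_j\sigma_{r-j,1^j}$ or $\sum_j a_j\sigma^{r-j,1^j}$ in $G(k,n)$. Then $\nu$ is realizable over $\QQ$ exactly when the sequence $(a_j)$ is nonnegative, log concave and without internal zeros.
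\end{theorem}

\subsection*{Comparison with Earlier Work}

In \cite{CR}, the inequality $b^2\ge ac$ is first reduced to $G(3,6)$ by stabilization, which in the codimension case uses Debarre's connectedness theorem \cite{Debarre}. It is then obtained from two separate computations of pullbacks under birational maps to $G(3,6)$ and $G(5,8)$. Existence is drawn from Huh's classification of surface classes in $\PP^2\times\PP^2$ \cite{Huh2}, and the boundary cases from the theorems of Hong \cite{Hong} and of Coskun and Robles \cite{CoskunRobles}. Our proof needs neither stabilization nor those computations, and it assumes none of these four results. The case of dimension 2 is also \cite[Theorem 7.7]{HHMWW}.

Several ingredients are known, and we prove them in the form we need. Proposition \ref{prop-construction} is \cite[Theorem 4.4]{CR}. Lemma \ref{lem-pullback} is a case of a lemma of Grund, Huh, Micha\l{}ek, S\"uss and Wang \cite[Lemma 2.1]{GHMSW}, which builds on \cite[Lemma 2.6]{HHMWW}, and we follow their argument. Lemma \ref{lem-rigid} is an easy case of Hong's theorem, and the tangent space argument for it is classical. The statement of Lemma \ref{lem-polygons} is due to Soprunov and Soprunova \cite[Theorem 4.2]{SS}, who use a reduction algorithm for quadratic forms and four families of hexagons. We instead use Huh's descent \cite[Proposition 6]{Huh2}, with one explicit pair of polygons in place of his De Jonqui\`eres linear systems. The passage from line bundles to a surface is modeled on \cite[Lemma 16]{Huh2}. The contributions of this paper are Theorem \ref{thm-converse}, the short proof of Lemma \ref{lem-polygons}, and the uniform argument that results.

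\subsection*{Further Directions}

Coskun and Ross ask whether replacing each $\sigma_\lambda$ by $\sigma^\lambda$ preserves realizability over $\QQ$ \cite[Question 1.6]{CR}. By Theorem \ref{thm-logconcave}, it does for combinations of hook classes of any degree. Our method does not settle the general case.

\section{Preliminaries}\label{sec-prelim}

We work over $\CC$. Fix a complete flag $F_\bullet$ in $V$. The \emph{jumps} of a subspace $W$ are the indices $l$ with $W\cap F_l\neq W\cap F_{l-1}$. The Schubert cell of $\lambda$ consists of the $k$-planes with jumps $n-k+i-\lambda_i$ for $1\le i\le k$, and $\sigma_\lambda$ is the class of its closure. We have $\sigma^\lambda=\sigma_{\lambda^c}$, where $\lambda^c_i=n-k-\lambda_{k+1-i}$. The bases $\{\sigma_\lambda\}$ and $\{\sigma^\lambda\}$ are dual under the intersection pairing. The isomorphism $G(k,V)\cong G(n-k,V^*)$ transposes partitions.

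Let $x$ and $y$ be the two hyperplane classes on $\PP^M\times\PP^N$. For $0\le i\le M$ and $0\le j\le N$, let $[i,j]=x^{M-i}y^{N-j}$ be the class of $\PP^i\times\PP^j$. An irreducible subvariety $Z$ of dimension $d$ has class $\sum_l e_l[d-l,l]$ with $e_l=\int_Zx^{d-l}y^l$. Since $x$ and $y$ are nef,
\begin{equation}\label{eq-hodge}
e_l\ge0\qquad\text{and}\qquad e_l^2\ge e_{l-1}e_{l+1}.
\end{equation}
The second inequality is the Khovanskii--Teissier form of the Hodge index theorem \cite[Example 1.6.4]{Lazarsfeld}.

\subsection{Pullbacks of realizable classes}

\begin{lemma}\label{lem-pullback}
Let $q\colon\Gamma\to G(k,n)$ be a morphism from a smooth irreducible projective variety, and let $Y\subset G(k,n)$ be irreducible with $q^*[Y]\ne0$. Then $q^*[Y]=d[T]$ for an irreducible subvariety $T\subset\Gamma$ and an integer $d>0$.
\end{lemma}

\begin{proof}
The variety $I=\{(g,\gamma)\in GL(V)\times\Gamma \mid g\,q(\gamma)\in Y\}$ is a bundle over $\Gamma\times Y$ whose fiber is the stabilizer of a $k$-plane. This group is connected, so $I$ is irreducible. By Kleiman transversality \cite{Kleiman}, the fiber $I_g=q^{-1}(g^{-1}Y)$ over a general $g$ is generically reduced, has the expected dimension, and has class $q^*[Y]$. It suffices to show that its components are homologous in $\Gamma$.

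A resolution of $I$ is smooth and proper over a dense open set $U\subset GL(V)$. By Stein factorization, the connected components of its fibers form a smooth proper family over a finite cover of $U$. This cover is connected because $I$ is irreducible, so all members of the family push forward to the same class in $\Gamma$. The members over a general $g$ map birationally onto the components of $I_g$.
\end{proof}

\subsection{Full rows and columns}

\begin{lemma}\label{lem-rigid}
Let $2\le k\le n-2$, and let $\lambda=(n-k)$ or $(1^k)$. If an irreducible subvariety $Y\subset G(k,n)$ has class $d\sigma_\lambda$ or $d\sigma^\lambda$, then $d=1$.
\end{lemma}

\begin{proof}
By duality, assume that $\lambda=(1^k)$. Then $[Y]=d[G(k,F_m)]$, with $m=n-1$ or $m=k+1$ respectively. The planes $W\in Y$ sweep out an irreducible closed cone $Z\subset V$, say of dimension $e$. Let $L\subset V$ be a general subspace of codimension $m$. The Schubert variety $\{W\mid W\cap L\ne0\}$ misses $G(k,F_m)$, so its product with $[Y]$ is zero. By Kleiman transversality it misses $Y$. Hence $Z\cap L=\{0\}$ and $e\le m$.

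Let $v\in Z$ be general, and let $T\subset V$ be the tangent space of $Z$ at $v$. The planes $W\in Y$ through $v$ form a family of dimension $\dim Y+k-e$. They all belong to the Grassmannian $\{W\mid v\in W\subset T\}$, so
$$k(m-k)+k-e\le(k-1)(e-k),$$
that is, $m\le e$. Thus $m=e$ and the family is this whole Grassmannian. As $k\ge2$, its members cover $T$, so $Z=T$. Therefore $Y\subset G(k,T)$. The two have the same dimension, so they are equal and $d=1$.
\end{proof}

\section{The construction of subvarieties and its converse}\label{sec-transfer}

In this section, we prove Theorem \ref{thm-transfer}. Choose a rectangle of height $0\le h\le k$ and width $0\le w\le n-k$. Put $f=n-k-w+h$ and $F=F_f$. We view
$$X=X_{h,w}=G(h,F)\times G(k-h,V/F)$$
as the variety of pairs $A\subset F\subset B$ with $\dim A=h$ and $\dim B=n-w$. Let
$$\Gamma=\{(A,B,W)\in X\times G(k,n)\mid A\subset W\subset B\},$$
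with projections $p\colon\Gamma\to X$ and $q\colon\Gamma\to G(k,n)$. The map $p$ is a Grassmannian bundle. Define $\Phi=\Phi_{h,w}=q_*p^*$.

\begin{proposition}\label{prop-construction}
If $\xi$ is realizable over $\ZZ$, then so is $\Phi(\xi)$. On Schubert classes,
\begin{equation}\label{eq-phi}
\Phi(\sigma_\lambda\otimes\sigma_\mu)=\sigma_\kappa,\qquad \kappa=(\lambda_1+w,\dots,\lambda_h+w,\mu_1,\dots,\mu_{k-h}).
\end{equation}
\end{proposition}

\begin{proof}
The spaces $W/A$ and $F/A$ have complementary dimensions in $B/A$. Hence the conditions $W\cap F=A$ and $W+F=B$ define an open set $\Gamma^\circ$ that meets every fiber of $p$, and $q$ is injective on $\Gamma^\circ$. If $Z\subset X$ is irreducible, then $p^{-1}(Z)$ is irreducible and meets $\Gamma^\circ$. It therefore maps birationally onto its image, and $\Phi[Z]=[q(p^{-1}(Z))]$.

On $\Gamma^\circ$, the jumps of $W$ are those of $A$, followed by those of $B/F$ increased by $f$. So the part of $\Gamma^\circ$ over the product of the cells of $\lambda$ and $\mu$ maps onto the set of $k$-planes with jumps
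$$n-k-w+i-\lambda_i\quad(1\le i\le h),\qquad n-k+h+i-\mu_i\quad(1\le i\le k-h).$$
This is the cell of $\kappa$.
\end{proof}

Now repeat the construction with the opposite rectangle, of height $k-h$ and width $n-k-w$. The resulting product is $G(k-h,n-f)\times G(h,f)$, which we identify with $X$ by exchanging the factors. We get a second map $\Phi'=p'^*$ followed by $q'_*$, from $H^*(X)$ to $H^*(G(k,n))$. The partition $\kappa^c$ consists of the parts of $\mu^c$ increased by $n-k-w$, followed by the parts of $\lambda^c$, each complement being taken in its own box. So formula \eqref{eq-phi} for the opposite rectangle reads
\begin{equation}\label{eq-phiprime}
\Phi'(\sigma^\lambda\otimes\sigma^\mu)=\sigma^\kappa.
\end{equation}

\begin{theorem}\label{thm-converse}
Let $\xi\in H^*(X,\QQ)$. If $\Phi(\xi)$ is realizable over $\QQ$, then so is $\xi$. The same holds for $\Phi'$.
\end{theorem}

\begin{proof}
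Distinct pairs $(\lambda,\mu)$ give distinct partitions $\kappa$. Hence \eqref{eq-phi} and \eqref{eq-phiprime} give
$$\int_{G(k,n)}\Phi(\xi)\cdot\Phi'(\eta)=\int_X\xi\cdot\eta\qquad\text{for all }\eta.$$
By the projection formula, $\xi=p'_*\,q'^*\,\Phi(\xi)$. After scaling, $\Phi(\xi)=[Y]$ with $Y$ irreducible. As $\xi\neq0$, Lemma \ref{lem-pullback} gives $\xi=d\,p'_*[T]$ with $T$ irreducible, and this nonzero class is a positive multiple of $[p'(T)]$. The statement for $\Phi'$ is the statement for the opposite rectangle.
\end{proof}

The case we need most is $h=w=1$. Here $X=\PP^M\times\PP^N$ with $M=n-k-1$ and $N=k-1$, and \eqref{eq-phi} and \eqref{eq-phiprime} become
\begin{equation}\label{eq-hooks}
\Phi[M-i,N-j]=\sigma_{i+1,1^j},\qquad \Phi'[i,j]=\sigma^{i+1,1^j}
\end{equation}
for $0\le i\le M$ and $0\le j\le N$. Every hook that fits in the $k\times(n-k)$ box occurs.

\section{Realizable classes in a product of two projective spaces}\label{sec-products}

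In this section, we construct the subvarieties to which $\Phi$ and $\Phi'$ will be applied. For convex lattice polygons $P$ and $Q$ of positive area, let
$$P\cdot Q=\area(P+Q)-\area(P)-\area(Q)$$
be their mixed area. It is symmetric, it is additive under Minkowski sums, and $P\cdot P=2\area(P)$. Moreover,
\begin{equation}\label{eq-mixed}
P\cdot Q=\sum_E\ \max_{z\in Q}\,\langle n_E,z\rangle,
\end{equation}
where $E$ runs over the edges of $P$ and $n_E$ is the outer normal with the same length as $E$ \cite[\S5.1]{Schneider}. On a smooth projective toric surface whose fan refines both normal fans, $P$ and $Q$ define globally generated line bundles $L_P$ and $L_Q$. Their sections are spanned by the monomials with exponents in $P$ and $Q$, and their intersection numbers are $P\cdot P$, $P\cdot Q$ and $Q\cdot Q$ \cite[\S\S3.4 and 5.4]{Fulton}.

\begin{lemma}\label{lem-polygons}
For positive integers $a,b,c$ with $b^2\ge ac$, there are convex lattice polygons with $P\cdot P=a$, $P\cdot Q=b$ and $Q\cdot Q=c$.
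\end{lemma}

\begin{proof}
We use induction on $b$. By symmetry, assume that $a\le c$. Then $a\le b$.

If $c\le2b-a$, write $c=u+v$ with integers $0\le u\le b-a$ and $0\le v\le b$. Take
$$P=\conv\{(0,0),(a,0),(0,1)\},\qquad Q=\conv\{(0,1),(u,1),(b-v,0),(b,0)\}.$$
Their areas are $a/2$ and $c/2$. The normals of $P$ are $(0,-a)$, $(-1,0)$ and $(1,a)$, so \eqref{eq-mixed} gives $P\cdot Q=0+0+\max(u+a,b)=b$.

If $c>2b-a$, then $c>a$, and so $b>a$. The integers $a$, $b-a$ and $a-2b+c$ are positive, and
$$(b-a)^2-a(a-2b+c)=b^2-ac\ge0.$$
By induction, this triple comes from a pair $(P,R)$. The pair $(P,P+R)$ then gives $(a,b,c)$.
\end{proof}

To raise dimensions, we take cones. Suppose that $Z\subset\PP^d\times\PP^d$ is irreducible of class $\sum_l e_l[d-l,l]$. Its bihomogeneous prime ideal defines an irreducible subvariety of codimension $d$ in $\PP^{d+i}\times\PP^{d+j}$, which meets the coordinate $\PP^d\times\PP^d$ generically transversely in $Z$. Restriction to $\PP^d\times\PP^d$ is injective on $H^{2d}$, so the cone has class
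\begin{equation}\label{eq-cone}
\sum_l e_l\,x^ly^{d-l}=\sum_l e_l\,[i+d-l,j+l].
\end{equation}
The expression on the right is unchanged by a linear embedding in a larger product.

\begin{proposition}\label{prop-products}
Let $a,b,c$ be positive integers. The following classes in $\PP^M\times\PP^N$ are realizable over $\ZZ$ whenever all their terms are defined:
\begin{enumerate}
\item $a[i,j]$, if $0<i<M$ or $0<j<N$;
\item $a[i+1,j]+b[i,j+1]$;
\item $a[i+2,j]+b[i+1,j+1]+c[i,j+2]$, if $b^2\ge ac$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $0<i<M$, take the product of an irreducible hypersurface of degree $a$ in $\PP^{i+1}$ with $\PP^j$. The other case is symmetric.

(2) By Bertini's theorem, a general divisor in the very ample class $bx+ay$ on $\PP^{i+1}\times\PP^{j+1}$ is irreducible.

(3) By \eqref{eq-cone}, it suffices to realize $a[2,0]+b[1,1]+c[0,2]$ in $\PP^2\times\PP^2$. Take $P$ and $Q$ from Lemma \ref{lem-polygons}, and let $S$ be a toric surface as above. Three general sections of $L_P$ have no common zero, so they define a morphism $\phi\colon S\to\PP^2$ of degree $a$. Fix a general fiber $D$ of $\phi$. It consists of $a$ reduced points of the torus.

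Since $Q$ has positive area, it contains a lattice triangle of area $1/2$, so the sections of $L_Q$ separate the points of the torus. Three general sections of $L_Q$ therefore define a morphism $\psi\colon S\to\PP^2$ that is injective on $D$. The proper morphism $(\phi,\psi)$ then has a fiber consisting of one reduced point, so it is birational onto its image. On this image, $x^2$, $xy$ and $y^2$ have degrees $a$, $b$ and $c$.
\end{proof}

\section{Realizable classes of dimension or codimension 2 and 3}\label{sec-main}

In this section, we assemble the classification.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Every partition of $r$ is a hook $(i+1,1^j)$ with $i+j=r-1$. By \eqref{eq-hooks}, we have $\nu=\Phi(\xi)$ or $\nu=\Phi'(\xi)$ for a class $\xi$ on $\PP^M\times\PP^N$ whose consecutive coefficients are $a_2,a_{1,1}$ when $r=2$, and $a_3,a_{2,1},a_{1,1,1}$ when $r=3$.

Suppose that $\nu$ is realizable over $\ZZ$. By Theorem \ref{thm-converse}, $\xi$ is realizable over $\QQ$, so \eqref{eq-hodge} gives (1) and (2). Condition (3) is Lemma \ref{lem-rigid}.

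Conversely, assume (1)--(3). By Proposition \ref{prop-construction}, it suffices to realize $\xi$ over $\ZZ$. By (1) and (2), the nonzero coefficients of $\xi$ are positive and consecutive. If there are two or three of them, Proposition \ref{prop-products} applies. If there is only one, belonging to $\lambda=(i+1,1^j)$, then Proposition \ref{prop-products} applies unless $i\in\{0,M\}$ and $j\in\{0,N\}$. Since
$$0<i+j=r-1<n-2=M+N,$$
this leaves only $(i,j)=(M,0)$ and $(0,N)$, that is, $\lambda=(n-k)$ and $\lambda=(1^k)$. In these cases $a_\lambda=1$ by (3), and $\xi$ is the class of a product of linear spaces.
\end{proof}

\section{Further results}\label{sec-misc}

\subsection{Realizability in $G(2,n)$ and for hook classes}

The next lemma is Huh's \cite[Theorem 21]{Huh1}. The construction is an algebraic form of Shephard's pair of simplices \cite{Shephard}.

\begin{lemma}\label{lem-huh}
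A nonzero rational class $\sum_l e_l[d-l,l]$ in $\PP^M\times\PP^N$ is realizable over $\QQ$ exactly when $(e_l)$ is nonnegative, log concave and without internal zeros.
\end{lemma}

\begin{proof}
For an irreducible $Z$ we have \eqref{eq-hodge}. Replacing $x,y$ by the ample classes $x+\epsilon y$, $y+\epsilon x$ gives a positive log concave sequence, and such a sequence satisfies $e_l\ge\min(e_i,e_j)$ for $i<l<j$. Letting $\epsilon\to0$ rules out internal zeros.

For the converse, by \eqref{eq-cone} we may assume that $M=N=d$ and that all $e_l$ are positive. Choose an integer $m>0$ such that the numbers $m_l=me_l/e_{l-1}$ are integers. Then $m_1\ge\dots\ge m_d>0$. Let $Z$ be the closure of the image of
$$\CC^d\to\PP^d\times\PP^d,\qquad t\mapsto\big((1:t_1^m:\dots:t_d^m),\,(1:t_1^{m_1}:\dots:t_d^{m_d})\big),$$
and let $\delta$ be the degree of $\CC^d\to Z$. Then $\delta\int_Zx^{d-l}y^l$ counts the common zeros of $l$ general combinations of $1,t_1^{m_1},\dots,t_d^{m_d}$ and $d-l$ general combinations of $1,t_1^m,\dots,t_d^m$. Gaussian elimination lowers the degrees of the first $l$ equations to $m_1,\dots,m_l$. By B\'ezout's theorem, the count is at most
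$$m_1\cdots m_l\,m^{d-l}=m^de_l/e_0.$$
The special system $t_i^{m_i}=1$ for $i\le l$ and $t_i^m=1$ for $i>l$ has this many simple solutions, and they persist under perturbation. Hence $\delta[Z]=(m^d/e_0)\sum_l e_l[d-l,l]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-logconcave}]
For $G(2,n)$, take $h=1$ and $w=\lfloor r/2\rfloor$, so that $X=\PP^{n-2-w}\times\PP^w$. Every partition $(r-j,j)$ in the box has $j\le w\le r-j\le n-2$, and \eqref{eq-phi} gives $\sigma_{r-j,j}=\Phi(x^{r-j-w}y^j)$. For hook classes, use \eqref{eq-hooks}. In each case, $\nu$ is the image under $\Phi$ or $\Phi'$ of a class with consecutive coefficients $a_j$ on a product of two projective spaces. Now apply Theorem \ref{thm-transfer} and Lemma \ref{lem-huh}.
\end{proof}

\subsection{Stabilization}

Finally, we recover \cite[Theorem 1.5]{CR}.

\begin{corollary}
Let $\nu=\sum_{|\lambda|=r}a_\lambda\sigma_\lambda$ or $\nu=\sum_{|\lambda|=r}a_\lambda\sigma^\lambda$. As long as $n-k\ge r$, the realizability of $\nu$ over $\QQ$ in $G(k,n)$ does not depend on $n$. If also $k\ge r$, it is equivalent to realizability over $\QQ$ in $G(r,2r)$.
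\end{corollary}

\begin{proof}
If $n-k>r$, the same partitions of $r$ occur for $G(k,n-1)$ and $G(k,n)$. Both $X_{0,n-k-1}$ and $X_{k,1}$ are isomorphic to $G(k,n-1)$, and \eqref{eq-phi} gives $\Phi_{0,n-k-1}(\sigma_\lambda)=\sigma_\lambda$ and $\Phi_{k,1}(\sigma^\lambda)=\sigma^\lambda$. Theorem \ref{thm-transfer} gives the first claim. For the second, pass to $G(k,k+r)\cong G(r,k+r)$, apply the first claim again, and dualize back.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CoskunRobles} I. Coskun and C. Robles, \emph{Flexibility of Schubert classes}, Differential Geom. Appl. 31 (2013), 759--774.

\bibitem{CR} I. Coskun and J. Ross, \emph{Realization of cohomology classes in Grassmannians}, arXiv preprint, September 2025.

\bibitem{Debarre} O. Debarre, \emph{Th\'eor\`emes de connexit\'e pour les produits d'espaces projectifs et les grassmanniennes}, Amer. J. Math. 118 (1996), 1347--1367.

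\bibitem{Fulton} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{GHMSW} L. Grund, J. Huh, M. Micha\l{}ek, H. S\"uss and B. Wang, \emph{Linear operators preserving volume polynomials}, arXiv:2506.22415.

\bibitem{Hong} J. Hong, \emph{Rigidity of singular Schubert varieties in $Gr(m,n)$}, J. Differential Geom. 71 (2005), 1--22.

\bibitem{HHMWW} D. Huang, J. Huh, M. Micha\l{}ek, B. Wang and S. Wang, \emph{Realizations of homology classes and projection areas}, arXiv:2505.08881.

\bibitem{Huh1} J. Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. 25 (2012), 907--927.

\bibitem{Huh2} J. Huh, \emph{Correspondences between projective planes}, arXiv:1303.4113.

\bibitem{Kleiman} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

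\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Shephard} G. C. Shephard, \emph{Inequalities between mixed volumes of convex sets}, Mathematika 7 (1960), 125--138.

\bibitem{SS} I. Soprunov and J. Soprunova, \emph{The volume polynomial of lattice polygons}, arXiv:2401.06111.

\end{thebibliography}

\end{document}
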